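# Short proofs of three theorems on Negami's planar cover conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Annor, Nikolayevsky and Payne proved three theorems restricting a hypothetical planar cover of $K_{1,2,2,2}$. We give simpler, self-contained proofs of all three, at full strength. The first follows from one counting identity and one reduction. The second follows from a $\pm1$ weighting of corners. The third follows from one local rule for the hexagons of a 3-edge-coloured cubic graph.

## 1. Introduction

Graphs are finite, and simple unless called multigraphs. A *cover* of a connected graph $\Gamma$ is a graph $G$ with a surjection $\pi:V(G)\to V(\Gamma)$ that maps the neighbours of each vertex $v$ bijectively onto those of $\pi(v)$. We call $\pi(v)$ the *label* of $v$. A planar cover is *minimal* if it has as few vertices as possible. A plane *semi-cover* is defined like a cover, except that at vertices of the outer face the map on neighbours need only be injective.

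Negami [7] conjectured that a connected graph has a planar cover if and only if it embeds in the projective plane. By work of Archdeacon, Fellows, Hliněný and Negami (see [5]), this is equivalent to the statement that $K_{1,2,2,2}$ has no planar cover. To our knowledge the conjecture remains open; see [6] for recent work. A planar cover of $K_{1,2,2,2}$ would be at least 14-fold [1].

We name the vertices of $K_{1,2,2,2}$ as $0,a,b,c,A,B,C$. The only non-adjacent pairs are the *antipodal* pairs $aA$, $bB$, $cC$. A vertex labelled $0$ is an *apex*, and a triangle of $K_{1,2,2,2}$ avoiding $0$ is *octahedral*.

We prove the three main results of Annor, Nikolayevsky and Payne [2].

**Theorem 1** ([2, Theorem 2]; for $\kappa=3$, Negami [8]). *Let $1\le\kappa\le4$. Every minimal planar cover of a $\kappa$-connected graph is $\kappa$-connected. In particular, a minimal planar cover of $K_{1,2,2,2}$ is 4-connected.*

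**Theorem 2** ([2, Theorem 4]). *There is no planar cover of $K_{1,2,2,2}$ in which the closed neighbourhood of every apex induces the wheel $W_7$.*

**Theorem 3** ([2, Theorems 11 and 15]). *Let $G$ be a plane semi-cover of $K_{1,2,2,2}$, and let $H$ be the subgraph induced by the vertices labelled $0,a,b,c$. Assume that*

- **(H1)** *$H$ is a connected cover of $K_4$ and contains the boundary of the outer face of $G$;*
- **(H2)** *every triangle of $G$ bounds a face;*
- **(H3)** *every cycle of $G$ that covers an octahedral triangle is a triangle.*

*Then $H$ has an inner face whose length is neither 3 nor 9.*

Theorem 15 of [2] assumes a list of ten properties, the first three of which give (H1)–(H3). Theorem 11 of [2] concerns the following semi-cover. In a connected plane cover, take an innermost non-triangular cycle covering an octahedral triangle, say $ABC$. Inside it take an innermost component $H$ of the subgraph labelled $0,a,b,c$, together with everything in the inner faces of $H$. The two innermost choices give (H3) and (H1), and Lemma 4 below gives (H2). So Theorem 3 contains both statements.

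### What is new

The only earlier proofs we know are those in [2]. Our contribution is the following simplifications.

| | Proof in [2] | Proof here |
|---|---|---|
| Theorem 1 | Raises the connectivity in stages, by lifting cycles and moving cuts; three reductions | One identity and one reduction, for all $\kappa\le4$ at once |
| Theorem 2 | Examines six weight sequences at vertices of degree 5, with further labelled subcases | One weighting, with no analysis of degrees or weight sequences |
| Theorem 3 | A minimal counterexample, two surgeries, results from [1], and forced drawings in eleven figures | No minimal counterexample or surgery; one rule applied in one diagram |

Ideas retained from earlier work are credited in each section. No result on covers is used without proof.

## 2. Connectivity

Let $G$ cover a $\kappa$-connected graph $\Gamma$. Let $X\subseteq V(G)$ with $|X|<\kappa$, and partition $V(G)\setminus X$ into sets $U_1,U_2$ with no edge between them. Put $S=\pi(X)$. Then $\Gamma-S$ is connected, and every vertex of $S$ has a neighbour outside $S$.

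Let $X_u$ be the set of vertices of $X$ labelled $u$, and let $n_i(u)$ be the number of vertices of $U_i$ labelled $u$. For an edge $uv$ of $\Gamma$, let $e_i(u,v)$ be the number of vertices of $X_u$ whose neighbour labelled $v$ lies in $U_i$. Counting the edges over $uv$ that meet $U_i$ gives
$$n_i(u)+e_i(u,v)=n_i(v)+e_i(v,u).$$
Hence $n_i$ has a constant value $m_i$ on $\Gamma-S$. In terms of the *deficit* $d_i=m_i-n_i$, the identity reads
$$e_i(u,v)-d_i(u)=e_i(v,u)-d_i(v). \tag{1}$$
In particular,
$$e_i(u,v)=d_i(u)\quad\text{if } v\notin S. \tag{2}$$
It follows that $d_i\ge0$, and that for every $u$
$$d_1(u)+d_2(u)=|X_u|. \tag{3}$$

**Proof of Theorem 1.** A minimal planar cover $G$ is connected. Suppose $X$ is an inclusion-minimal separator with $|X|<\kappa\le 4$, and take $U_1,U_2$ nonempty. Every vertex of $X$ has a neighbour in every component of $G-X$.

*We claim that $d_1$ or $d_2$ is identically 1 on $S$.* Put $\sigma_i=\sum_{s\in S}d_i(s)$, so that $\sigma_1+\sigma_2=|X|\le3$. Suppose $d_i(s)=0$ for some $s\in S$. By (1) and (3), every neighbour $t$ of $s$ satisfies
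$$e_i(s,t)\le |X_t|-d_i(t)=d_{3-i}(t).$$
Every vertex of $X_s$ has a neighbour in $U_i$, so summing over $t$ gives $|X_s|\le\sigma_{3-i}-d_{3-i}(s)$. That is,
$$d_i(s)=0\quad\Longrightarrow\quad \sigma_{3-i}\ge2|X_s|. \tag{4}$$
Number the sides so that $\sigma_2\le1$. By (4), $d_1>0$ on $S$. If $d_1(s)\ge2$ for some $s$, then $|X_s|\ge2$, so $d_2(s)>0$ by (4). This forces $|X_s|=3$, $S=\{s\}$ and $d_2(s)=1$. The claim follows.

Renumber so that $d_1\equiv1$ on $S$. Take $G[U_1\cup X]$ and make $X$ a clique. This graph is planar: contract one component of $G[U_2]$ to a vertex, delete the others, and replace that vertex, which has at most three neighbours, by a clique on them. Now contract each $X_s$, $s\in S$, to a vertex $s^*$ labelled $s$. Keep the edge $s^*t^*$ exactly when $st\in E(\Gamma)$ and $e_1(s,t)=0$.

The result covers $\Gamma$. Each vertex of $U_1$ still has one neighbour of each required label. For a neighbour $v$ of $s$, the vertex $s^*$ has $e_1(s,v)$ neighbours labelled $v$ in $U_1$. If $v\notin S$, this number is 1 by (2). If $v\in S$, then (1) gives
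$$e_1(s,v)=e_1(v,s)\le\min(|X_s|,|X_v|)=1,$$
and we kept $s^*v^*$ exactly when this number is 0. We have found a smaller planar cover, a contradiction. ∎

The same identity gives the case we need of a lemma of Archdeacon [3].

**Lemma 4.** *In a connected plane cover of a 4-connected graph, every triangle bounds a face.*

*Proof.* Let $X$ be the triangle, and let $U_1,U_2$ be the sets of vertices on its two sides. For distinct $s,t\in S$ we have $e_i(s,t)=0$, so $d_i$ is constant on $S$ by (1). By (3), one of the deficits vanishes, say $d_1$. By (2), no edge joins $X$ to $U_1$. So $U_1$ is empty. ∎

## 3. Wheels

As in [2], which follows a scheme of Hliněný [4], we contract the wheels and use Euler's formula. Lemma 5 and the exclusion of triangular faces below are essentially [2, Lemma 10]. The new observation is that special corners are never consecutive on a face. This makes any further case analysis unnecessary.

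Suppose $G$ is a connected plane counterexample to Theorem 2. Its wheels partition $V(G)$. By Lemma 4, each wheel is a disc tiled by six triangular faces. Each rim vertex has two *external* edges, which lead to other wheels. Contracting the discs gives a connected, loopless, 12-regular plane multigraph. If it has $n$ vertices, then it has $6n$ edges and $5n+2$ faces. In this section, "face" refers to this multigraph.

A *corner* is an angle between consecutive edges. The twelve corners at a wheel alternate between two kinds:

- a *vertex corner* lies between the two external edges of one rim vertex;
- a *rim corner* lies along a rim edge.

A corner is *tight* if its face is a digon. A rim vertex is *straight* if its two rim neighbours have antipodal labels. Its two external neighbours then also have antipodal labels, so they are neither equal nor adjacent. Hence **the vertex corner at a straight vertex is not tight.**

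**Lemma 5.** *Suppose that, at a wheel $W$, the rim corner $pq$ and the vertex corner $q$ are both tight. Let $qq'$ be the edge between these corners, and let $qp'$ be the other external edge at $q$. Then:*

1. *The rim vertex of $W$ opposite $p$, and the vertex $p'$, both have the label antipodal to that of $p$. These two vertices and $p$ are straight.*
2. *The face at the other rim corner next to $q$ continues along $qp'$ to the vertex corner $p'$.*

*In particular, no three consecutive corners at a wheel are tight.*

*Proof.* Since $q'\ne p'$, the digon at the vertex corner $q$ has a rim corner $q'p'$ at another wheel $W'$. The corners of $W'$ on either side of it are the vertex corners $p'$ and $q'$. The first gives assertion 2. The second lies in the digon at the rim corner $pq$, so $p$ is adjacent to $q'$.

Thus $pqq'$ and $qq'p'$ are triangles of $G$. We may label $p,q,q'$ by $a,b,c$, and then $p'$ has label $A$. So the other rim neighbour of $q$ has label $C$. The other rim neighbour of $p$ has label $B$ or $C$, hence $B$, since rim labels are distinct. As $c$ and $C$ are not adjacent, the rim of $W$ reads
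$$a,\ b,\ C,\ A,\ c,\ B.$$
Its vertices labelled $a$ and $A$ are opposite and straight. Exchanging the roles of $W$ and $W'$ shows that $p'$ is straight too.

Finally, the faces on either side of the two digons contain the vertex corners $p$ and $p'$, so neither is a digon. ∎

**Proof of Theorem 2.** Call a rim corner *special* if the two corners before it and the two after it, around its wheel, are all tight. Give tight corners weight $-1$, special corners weight $+1$, and all other corners weight 0.

*Every wheel has weight at least $-6$.* This is clear if no two consecutive corners are tight. Otherwise Lemma 5 gives two opposite straight vertices. Their vertex corners split the other corners into two runs of five. A run either has at most three tight corners, or reads tight, tight, special, tight, tight. In both cases its weight is at least $-3$.

*Every face of length $\ell$ has weight at most $2\ell-6$.* A digon has weight $-2$. Now let $qr$ be a special corner on a rim path $p,q,r,s$, and apply Lemma 5 to $(p,q)$ and to $(s,r)$. Along its face, the corner $qr$ lies between vertex corners $p'$ and $s'$ with antipodal labels. The face is not a triangle, since its third edge would join $p'$ to $s'$. Also, special corners are rim corners, so no two are consecutive on the face. Hence a triangle has weight 0, and a face of length $\ell\ge4$ has weight at most $\ell/2\le2\ell-6$.

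Summing over wheels and over faces gives
$$-6n\le 24n-6(5n+2)=-6n-12,$$
a contradiction. ∎

## 4. Faces of length nine

Suppose that $G$ and $H$ satisfy (H1)–(H3), and that all inner faces of $H$ have length 3 or 9.

The seven faces in Section 4.4 are those examined in [2]. Lemma 6 is a parity version of [2, Remark 3]. Lemma 8 and the bound of one capital triangle per face were obtained in [1], and the subgraph in the proof of Lemma 7 is the "trapezium" of [1]. The savings come from the rule in Lemma 7 and the choice of a piece in Section 4.3.

### 4.1. Passing to a cubic graph

By (H1)–(H3), the vertices labelled $a,b,c$ form disjoint facial triangles. Contract each of them to a *white* vertex, and call the apices *black*. This turns $H$ into a connected plane cubic bipartite multigraph $Q$. Faces of length 3 and 9 that are not contracted become digons and hexagons.

Each edge $e$ of $Q$ has, in $H$, one end $\hat e$ labelled $a$, $b$ or $c$. Call this label the *colour* of $e$. This is a proper 3-edge-colouring. So $Q$ is bridgeless, and its faces are bounded by cycles.

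No vertex labelled $A$, $B$ or $C$ lies on the outer face. By (H3), these vertices form disjoint *capital triangles*.

We may assume that the outer face of $H$ is not one of the contracted triangles. If it is, then no apex lies on it, so all seven labels occur equally often and $G$ is a cover. Euler's formula gives a digon in $Q$, and we can make that the outer face. Let $O$ be the outer cycle of $Q$.

A face of $Q$ is *full* if it contains a capital triangle. By (H2), a full face is an inner hexagon.

**A full face contains only one capital triangle.** Such a triangle $T$ sends nine edges to the surrounding 9-cycle of $H$. By (H2), each edge of $T$ lies in at most one other triangle, so at most three pairs of these nine edges have a common end on the cycle. Thus $T$ has at least six neighbours on the cycle. Two capital triangles would have three common neighbours there. Contracting both, and adding a vertex outside the cycle, would give a plane $K_{3,3}$.

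Write $A(F),B(F),C(F)$ for the capital vertices in a full face $F$. We use $\sim$ for adjacency, and write $A(F)\sim e$ ("$A(F)$ is joined to $e$") for $A(F)\sim\hat e$. Throughout, $\{i,j,k\}=\{a,b,c\}$, and $I,J,K$ are the corresponding capitals. The semi-cover condition says:

- $K(F)$ is joined to exactly one $i$-edge, one $j$-edge and one black vertex of $F$.
- A $k$-edge not on $O$ is joined to exactly one $I$ and one $J$, each lying in one of its two faces.
- A black vertex is joined to at most one vertex of each label.

Say that $F$ **owns** a $k$-edge $e$ if $I(F)\sim e$ and $J(F)\sim e$. An edge has at most one owner, and a face owns at most one edge of each colour. Moreover:

> **(T)** If $F$ owns a $k$-edge, then every other $k$-edge of $F$ not on $O$ is owned by the face on its other side.

### 4.2. Three lemmas

Identify $a,b,c$ with the nonzero elements of $\mathbb Z_2^2$. The colours at each vertex sum to zero. So, as in Tait's classical construction, there is a map $\varphi$ from the faces of $Q$ to $\mathbb Z_2^2$ that vanishes on the outer face and changes by $k$ across each $k$-edge.

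**Lemma 6.** *A full face $F$ with $\varphi(F)=k\neq0$ owns an $i$-edge and a $j$-edge. Every edge that is not on $O$ but has an end on $O$ has an owner.*

*Proof.* Consider the component containing $J(F)K(F)$ of the subgraph of $G$ labelled $J,K,i$. It passes between faces of $Q$ only at $i$-edges. So all faces of $Q$ that it touches have value $k$ or $k+i=j$, and none is the outer face. The component is therefore a cycle, and by (H3) a triangle. Thus $F$ owns an $i$-edge, and likewise a $j$-edge.

For the second assertion, let the edge $e$ have colour $i$. Its two faces have values $j$ and $k$. One of them contains a capital vertex joined to $e$. That face owns an $i$-edge, which must be $e$. ∎

**Lemma 7 (hexagon rule).** *Suppose $F$ owns an $i$-edge and a $j$-edge. Then their white ends are distinct. Write $F=(p_1,q_1,p_2,q_2,p_3,q_3)$, where the owned $i$-edge has white end $p_1$ and the owned $j$-edge has white end $p_3$. Then:*

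1. *$K(F)\sim q_3$.*
2. *If $p_1q_1$ does not have colour $k$, then $J(F)$ is joined to a $k$-edge of $F$ at $p_2$, and $I(F)\sim q_2$.*

*Proof.* Let $e$ and $f$ be the owned $i$-edge and $j$-edge. Work in $G$, and write $I,J,K$ for the capital vertices in $F$. The triangles $\hat eKJ$, $KJI$ and $KI\hat f$ bound faces. So the rest of $F$ consists of two regions. One is bounded by the path $\hat eK\hat f$ and an arc $\alpha$ of the 9-cycle. The other is bounded by $\hat eJI\hat f$ and the complementary arc $\beta$.

The apex adjacent to $K$ lies on $\alpha$. Each of $J$ and $I$ has neighbours labelled $0$ and $k$ on $\beta$. Along $\beta$ from $\hat e$ to $\hat f$, no neighbour of $I$ comes strictly before a neighbour of $J$.

Suppose $\beta$ contains only one apex $x$. Then the $k$-neighbour of $J$ lies strictly between $\hat e$ and $x$, and that of $I$ lies strictly between $x$ and $\hat f$. Every third vertex of the 9-cycle is an apex, so both are adjacent to $x$. This is impossible, as they have the same label.

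So $\beta$ contains two apices and $\alpha$ contains one. This proves that the white ends differ, and proves assertion 1.

The apex adjacent to $I$ is $q_1$ or $q_2$, so the $k$-neighbour of $J$ comes before $q_2$. If $p_1q_1$ does not have colour $k$, this neighbour comes after $q_1$. It therefore belongs to $p_2$, which forces $I\sim q_2$. ∎

**Lemma 8.** *Every inner digon has an edge on $O$.*

*Proof.* Suppose not, and let its edges have colours $a$ and $b$. They are owned by the adjacent faces $F$ and $F'$ respectively, which are therefore full hexagons. The two $c$-edges $e,e'$ leaving the digon both lie between $F$ and $F'$. Each needs its own $A$ and $B$, so each of $A(F),B(F)$ is joined to $e$ or $e'$.

If they were joined to different edges, the path from $\hat e$ to $\hat e'$ through them would separate $C(F)$, which is joined to the digon, from all $b$-edges of $F$. So $F$ owns one of $e,e'$, and $F'$ owns the other. One of the two faces then owns two edges at the white vertex of the digon, contrary to Lemma 7. ∎

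### 4.3. Choosing a piece

A *chord* is an edge not on $O$ with both ends on $O$. Chords are pairwise disjoint, and each has an owner by Lemma 6. They cut the disc bounded by $O$ into *pieces*. There is one more piece than there are chords, and each chord is owned in exactly one of its two pieces. Hence **some piece $P$ contains the owner of every chord on its boundary $\partial P$.**

By Lemma 8, an inner digon is a piece by itself, and it does not own its chord. So all faces of $P$ are hexagons.

Let $\partial P$ have length $2m$ and contain $d$ chords. The ends of these chords have degree 2 in $P$, and all other vertices have degree 3. If $P$ has $V$ vertices, $E$ edges and $f$ hexagons, then $2E=3V-2d=6f+2m$ and $V-E+f=1$. Hence
$$d=\frac{m+3}{2}. \tag{5}$$

*No two chords on $\partial P$ are separated by a single edge.* Otherwise a hexagon $F$ has five consecutive edges on $\partial P$. Its sixth edge has both ends on $O$, so it is also on $\partial P$, and $P=F$. By (5), $F$ then owns three chords, which must have three different colours. But each is adjacent to an edge of $F$ on $O$, and all such edges have colour $\varphi(F)$. This is a contradiction.

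By (5), more than half of the $m$ white vertices of $\partial P$ lie on chords. So two of them, $w_1$ and $w_2$, have a common neighbour $z$ along $\partial P$. By the preceding paragraph, $\partial P$ contains a path
$$u_1\,x_1\,w_1\,z\,w_2\,x_2\,u_2$$
in which $x_1w_1$ and $w_2x_2$ are chords, and $u_1,z,u_2$ have degree 3 in $P$. The third edges at $u_1,z,u_2$ are not chords, so their other ends $y_1,w,y_2$ are interior to $P$.

Name the nearby vertices and faces as follows. The doubled lines are the two chords.

```
             w1       w2
           //   \   /   \\
         x1       z       x2
         |   D1   |   D2   |
         u1       w       u2
       /    \   /   \   /    \
    x1'      y1       y2      x2'
     |   E1   |   M   |   E2   |
    t1       s1       s2       t2
       \    /   \   /   \    /
         r1       r       r2
             L1   |   L2
                  v
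```

The faces $D_1,D_2,E_1,E_2,M$ lie in $P$, so they are hexagons. The edges $u_1x_1'$ and $u_2x_2'$ lie on $O$. We do not assume that distant vertices or faces in the diagram are distinct.

### 4.4. Proof of Theorem 3

By Lemma 6 and symmetry, we may assume that $D_2$ owns $zw$. Name the colours so that $zw_1,zw_2,zw$ have colours $a,b,c$. Then $\varphi(D_1)=a$ and $\varphi(D_2)=b$, so $x_1u_1$ and $x_2u_2$ have colours $a$ and $b$.

The face $D_2$ also owns its chord $w_2x_2$, which must therefore have colour $a$. Lemma 7 for $(w_2,x_2,u_2,y_2,w,z)$ gives
$$B(D_2)\sim z,\qquad C(D_2)\sim x_2u_2,\qquad A(D_2)\sim y_2. \tag{6}$$

The colour of $u_2y_2$ and the value $\varphi(E_2)$ are $a$ and $c$ in some order. By (T), $E_2$ owns $u_2y_2$. By Lemmas 6 and 7, it also owns a $b$-edge at $s_2$ or $t_2$. We record the following consequence.

> **(∗)** Let $k=\varphi(E_2)$. If $y_2$ is joined to a $K$ outside $E_2$, then $E_2$ owns a $b$-edge at $t_2$, and $B(E_2)$ is joined to the $k$-edge at $s_2$.

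Indeed, Lemma 7(1) excludes an owned $b$-edge at $s_2$, and then Lemma 7(2) applies to $(u_2,y_2,s_2,r_2,t_2,x_2')$.

There are two ways to colour the remaining edges at $w$.

**Case 1: $wy_1,wy_2$ have colours $b,a$.** Then $u_1y_1$ and $u_2y_2$ have colour $c$, the edges $y_1s_1,y_2s_2$ have colours $a,b$, and $\varphi(E_2)=a$. By (6), statement (∗) applies, so $s_2r_2$ has colour $a$. Thus $s_2r$ has colour $c$ and $s_1r$ has colour $b$.

By (T), $M$ owns the $a$-edge $wy_2$ and the $b$-edge $y_2s_2$. Lemma 7(2) for $(w,y_1,s_1,r,s_2,y_2)$ now gives a $c$-edge of $M$ at $s_1$. There is none, a contradiction.

**Case 2: $wy_1,wy_2$ have colours $a,b$.** Then $\varphi(M)=0$. We go through the faces in turn.

*The face $D_1$.* It owns its chord, so it is full. By Lemma 6 it owns a $b$-edge and a $c$-edge. Neither is at $w$, so one is at $w_1$ and the other is $u_1y_1$. Let $i$ be the colour of $u_1y_1$. Lemma 7(2) for $(u_1,y_1,w,z,w_1,x_1)$, with $k=a$, gives $I(D_1)\sim z$ and $J(D_1)\sim wy_1$. By (6), $I\neq B$. So $u_1y_1$ has colour $c$, both $y_1s_1$ and $u_1x_1'$ have colour $b$, and
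$$B(D_1)\sim wy_1. \tag{7}$$

*The face $E_1$.* Since $C(D_2)\sim x_2u_2$, the $b$-edge $wy_2$ must be joined to $C(M)$. In turn, the $b$-edge $y_1s_1$ must be joined to $C(E_1)$. So $E_1$ is full. As $\varphi(E_1)=b$, it owns an $a$-edge and a $c$-edge. Neither is at $u_1$, so one is at $t_1$ and the other is $s_1r_1$. Let $j$ be the colour of $s_1r_1$.

The edge $t_1x_1'$ does not have colour $b$, since $u_1x_1'$ does. So Lemma 7(2) for $(t_1,x_1',u_1,y_1,s_1,r_1)$, with $k=b$, gives $J(E_1)\sim u_1x_1'$ and $I(E_1)\sim y_1$. As $C(E_1)$ is joined to another $b$-edge, $J=A$ and $I=C$. Thus $s_1r_1$ has colour $a$ and $s_1r$ has colour $c$. Also $y_1s_1$ is not joined to $A(E_1)$. In summary,
$$C(E_1)\sim y_1,\qquad C(M)\sim wy_2,\qquad A(M)\sim y_1s_1. \tag{8}$$

*The face $M$.* By (7), the $a$-edge joined to $B(M)$ is not $wy_1$, so it is at $s_2$. The path from $y_1s_1$ through $A(M)$ and $B(M)$ to this edge separates $C(M)$ from $r$. Since $y_1$ is already joined to a $C$, we get $C(M)\sim y_2$.

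Now $y_2$ is joined to both an $A$ and a $C$ outside $E_2$, so (∗) applies. Since $\varphi(M)=0$, the edge $y_2s_2$ has colour $\varphi(E_2)$, and so $B(E_2)\sim y_2s_2$. The $a$-edge joined to $B(M)$ is therefore $s_2r$. It follows that $y_2s_2$ has colour $c$, and that $s_2r_2$ and $rv$ have colour $b$.

The path from $wy_2$ through $C(M)$ and $B(M)$ to $s_2r$ separates $A(M)$ from $y_2s_2$. The only other $c$-edge of $M$ is $s_1r$, so
$$A(M)\sim s_1r. \tag{9}$$

*The face $L_1$.* We have $\varphi(L_1)=c$ and $\varphi(L_2)=a$, so both faces are inner. Since $E_2$ owns a $b$-edge at $t_2$, two applications of (T) show that $L_2$ owns $s_2r_2$, and then that $L_1$ owns $rv$. So $L_1$ is a full hexagon $(v,r,s_1,r_1,v',r')$.

By Lemma 6, $L_1$ also owns an $a$-edge. This edge is not at $v$, by Lemma 7. It is not at $s_1$, because $E_1$ owns $s_1r_1$. So it is at $v'$. Lemma 7(2), with $(i,j,k)=(b,a,c)$, gives $A(L_1)\sim s_1r$. This contradicts (9). ∎
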